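\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Resonant Schr\"odinger equations in the critical space]
{On the existence and stability of solutions to the 2-D periodic resonant and
dispersion-managed Schr\"odinger equations in the critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic resonant system on $\Z^2$, and more generally the dispersion-managed
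Schr\"odinger equation on $\T^2$, in the critical space $L^2$. There the $L^4$ Strichartz
estimate fails by a logarithm and the nonlinearity is unbounded. We prove that every datum,
of any size, generates a global solution, that every weak solution conserves mass, and that
the problem is well-posed in the sense of Hadamard on a dense $G_\delta$ set. We also derive
the resonant system from the weakly coupled cubic Schr\"odinger equation for arbitrary $L^2$
profiles. The proof propagates a slowly varying Fourier weight. It rests on a new bound for
lattice rectangles with a side in a narrow cone, which removes the logarithmic loss when the
interacting frequencies are well separated.
\end{abstract}
\maketitle

\noindent{\sl Keywords:} Resonant system, dispersion management, periodic Strichartz
estimates, continuous dependence, critical spaces.

\vskip 0.2cm
\noindent{\sl AMS Subject Classification (2020):} 35Q55, 42B37

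\section{Introduction}

This paper is concerned with the Cauchy problem in $L^2(\T^2)$ for the averaged cubic
Schr\"odinger equation
\begin{equation*}
(AS)\quad\left\{
\begin{array}{l}
\displaystyle i\partial_tu+d\Delta u=\cN(u):=\int_{\T}\psi(s)\,e^{-is\Delta}
\bigl(|e^{is\Delta}u|^2e^{is\Delta}u\bigr)\,ds,\qquad (t,x)\in\R\times\T^2,\\[8pt]
u|_{t=0}=u_0.
\end{array}\right.
\end{equation*}
Here $\T=\R/2\pi\Z$, all tori carry their Haar probability measure, $d\in\R$, and $\psi$ is
a real function of bounded variation on $\T$. This is the periodic Gabitov--Turitsyn, or
dispersion-managed, equation; see \cite{GT,CHL} for its origin in fiber optics. Weights on
the line, such as the usual $\mathbf 1_{[0,1]}$, reduce to this form by periodization.

The main example is $d=0$, $\psi\equiv\pm1$. The Fourier coefficients $a_k$ of $u$ then
solve the resonant system
\begin{equation*}
(RS)\qquad i\partial_ta_k=\pm
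\sum_{\substack{k_1-k_2+k_3=k\\ |k_1|^2-|k_2|^2+|k_3|^2=|k|^2}}
a_{k_1}\overline{a_{k_2}}a_{k_3},\qquad k\in\Z^2,
\end{equation*}
in which the sum runs over the lattice rectangles with a vertex at $k$. It is the effective
equation, as $\ve\to0$, for
\begin{equation*}
(NLS_\ve)\qquad i\partial_tu+\Delta u=\pm\ve|u|^2u,\qquad (t,x)\in\R\times\T^2.
\end{equation*}
It underlies the work on energy cascades \cite{CKSTT,CF}, on the large box limit
\cite{FGH}, and on modified scattering on $\R\times\T^2$ \cite{HPTV}.

On the plane, the scaling $u_0\mapsto\lambda u_0(\lambda\,\cdot)$ makes $L^2$ the critical
space for the cubic equation, and the $L^4$ Strichartz estimate shows that nonlinearities of
the form $\cN$ are bounded on $L^2(\R^2)$. On the torus this fails. If $\widehat f$ is the
indicator function of a square of side $N$, then
\begin{equation}\label{lower}
\|e^{is\Delta}f\|_{L^4(\T^3)}^4\gtrsim\log N\,\|f\|_{L^2}^4,
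\end{equation}
see Takaoka and Tzvetkov \cite{TT} and Kishimoto \cite{Ki}. The left-hand side is the
Hamiltonian of $(RS)$ up to a constant. So the vector field of $(RS)$ is unbounded on the
balls of $\ell^2$, and no contraction argument applies there.

Bourgain \cite{Bo} proved local well-posedness of the cubic equation in $H^s(\T^2)$ for
$s>0$. Herr and Kwak \cite{HK1} showed that the loss in \eqref{lower} is the exact one, and
obtained global solutions in $H^s$, $s>0$, for small mass. In \cite{HK2} they treated large
data. Yang \cite{Ya} recently proved lossless $L^p$ estimates for all $p<4$, following the
one-dimensional work of Deng, Fan, Guo, Guo and Luo \cite{DFGGL}. All the Cauchy theories we
know, for $(NLS_\ve)$ and for $(RS)$, require some decay of the Fourier coefficients beyond
square summability. For a general $L^2$ datum it was not known whether $(RS)$ has a solution
even for a short time, or whether the resonances can carry mass to infinite frequency. We
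settle both questions.

Let $P_1$ be the Fourier projection onto $\{|k|\le2\}$, and for $j\geq2$ let $P_j$ be the
projection onto $\{2^{j-1}<|k|\le2^j\}$.

\begin{defi}\label{defY}
The space $Y$ consists of the $f\in L^2(\T^2)$ with
$\|f\|_Y^2:=\sum_{j\ge1}j^4\|P_jf\|_{L^2}^2<\infty$. It contains $H^s(\T^2)$ for every $s>0$.
\end{defi}

For trigonometric polynomials $f_1,\dots,f_4$ we put
\begin{equation}\label{defQ}
Q(f_1,f_2,f_3,f_4):=\int_{\T\times\T^2}\psi(s)\,F_1\overline{F_2}F_3\overline{F_4}\,ds\,dx,
\qquad F_m:=e^{is\Delta}f_m .
\end{equation}
The $k$-th Fourier coefficient of $\cN(u)$ is $Q(u,u,u,e_k)$, where $e_k=e^{ik\cdot x}$. By
Proposition \ref{propB} below, $Q$ extends continuously to quadruples of $L^2$ functions one
of which lies in $Y$. The following definition therefore makes sense.

\begin{defi}\label{defsol}
A weak solution of $(AS)$ on an interval $I\ni0$ is a weakly continuous map
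$u:I\to L^2(\T^2)$ such that, for all $k\in\Z^2$ and $t\in I$,
\begin{equation}\label{weak}
\widehat u(t,k)=\widehat{u_0}(k)-i\int_0^t\Bigl(d|k|^2\widehat u(t',k)
+Q(u,u,u,e_k)(t')\Bigr)dt'.
\end{equation}
\end{defi}

Our main result requires no condition on the size of the datum or on the signs of $d$ and
$\psi$.

\begin{thm}\label{thm1}
{\sl \begin{itemize}
\item[(1)] For every $u_0\in L^2(\T^2)$, $(AS)$ has a weak solution on $\R$.
\item[(2)] Every weak solution on an interval $I$ belongs to $C(I;L^2)$ and satisfies
$\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ for all $t\in I$.
\item[(3)] Let $u_0^n\to u_0$ in $L^2$, and let $u^n$ be any weak solutions on $\R$ with
data $u_0^n$. Then a subsequence of $(u^n)$ converges in $C([-T,T];L^2)$, for every $T>0$, to
a weak solution with datum $u_0$.
\end{itemize}}
\end{thm}

Uniqueness and continuous dependence hold for generic data.

\begin{thm}\label{thm2}
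{\sl The set $\cG$ of data for which $(AS)$ has exactly one weak solution on $\R$ is a dense
$G_\delta$ subset of $L^2(\T^2)$, and it contains $Y$. If $u_0\in\cG$, the whole sequence
$(u^n)$ in Theorem \ref{thm1}\,(3) converges.}
\end{thm}

Finally, these solutions describe the weakly coupled cubic equation.

\begin{thm}\label{thm3}
{\sl Let $\phi\in L^2(\T^2)$, and let $\phi_\ve\in H^1(\T^2)$ satisfy
\begin{equation}\label{hyp3}
\phi_\ve\to\phi\ \text{ in }L^2\quad\text{and}\quad
\ve\log^2\bigl(2+\|\phi_\ve\|_{H^1}\bigr)\to0\qquad\text{as }\ve\to0^+ .
\end{equation}
Let $u_\ve$ be the $H^1$ solution of $(NLS_\ve)$ with datum $\phi_\ve$, and put
$a_\ve(t):=e^{-it\Delta/\ve}u_\ve(t/\ve)$. Every sequence $\ve\to0^+$ has a subsequence along
which $a_\ve$ converges in $C([-T,T];L^2)$, for every $T>0$, to a weak solution of $(RS)$
with datum $\phi$. If $\phi$ belongs to the set $\cG$ of $(RS)$, the whole family converges.}
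\end{thm}

The scheme of the proofs is described in Section \ref{S2}.

\begin{rmk}
Let us delimit these results and relate the method to earlier ones.
\begin{itemize}
\item[(1)] We do not prove uniqueness for every $L^2$ datum. Nor do we construct $L^2$
solutions of $(NLS_\ve)$ for a fixed $\ve$. What Theorem \ref{thm1} shows is that the resonant
interactions, which cause the loss \eqref{lower}, do not obstruct existence.

\item[(2)] Herr and Kwak \cite{HK1} observed that a wave at frequency $2^j$ needs a time of
order $1/j$ to double its frequency, and that $\sum1/j=\infty$. This controls solutions whose
Fourier tail decays like a power. For $L^2$ data one must also control the direct transfer of
mass between distant dyadic blocks. That is the role of Proposition \ref{propA}.

\item[(3)] To pass from weak to strong convergence, we propagate a slowly varying Fourier
weight and treat the remaining low frequencies separately. Burq, Liu and Zhang \cite{BLZ} use
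this technique for the anisotropic Navier--Stokes system at critical regularity, and it is
related to Tao's frequency envelopes \cite{Tao}. Here the logarithmic loss restricts the slope
of the weight at the $j$-th block to $O(1/(j\log j))$.

\item[(4)] Our count of rectangles alternates between two perpendicular directions while
descending in scale. A $3$-adic recursion of this kind occurs in \cite{Ya}, which builds on
\cite{DFGGL}. Ours is Euclidean and uses randomly shifted grids, as in \cite{NTV}. Liu and Oh
\cite{LO} proved a lossless estimate for the rectangles with one vertex fixed.
\end{itemize}
\end{rmk}

\noindent{\bf Notations.} We write $\|f\|$ and $\langle f,g\rangle=\int f\bar g$ for the norm
and inner product of $L^2(\T^2)$. Constants denoted by $C$ or implicit in $\lesssim$ depend
only on $\psi$, unless stated otherwise. For real $y$ we put $P_{\le y}=\sum_{1\le i\le y}P_i$,
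and we define $P_{\ge y}$ and $P_{>y}$ likewise. We set $\wP_j=P_{\le j}-P_{\le j-3}$. A
sequence $W=(W_j)_{j\ge1}$ is identified with the multiplier $\sum_jW_jP_j$. The rotation of a
vector $e$ by $\pi/2$ is $e^\perp$. We shall use the symmetries
\begin{equation}\label{sym}
Q(f_1,f_2,f_3,f_4)=Q(f_3,f_2,f_1,f_4)=Q(f_1,f_4,f_3,f_2)=\overline{Q(f_2,f_1,f_4,f_3)},
\end{equation}
which show in particular that $Q(f,f,f,f)$ is real.

\section{Main ideas and scheme of the proofs of Theorems \ref{thm1} and \ref{thm2}}\label{S2}

The first ingredient says that the logarithmic loss is divided by the number of dyadic blocks
which separate the smallest frequency from the largest. Put
\[
w_j:=4\log_2(2j).
\]

\begin{prop}[Separated frequencies]\label{propA}
{\sl Let $j\ge1$ and $f_m=P_{\le j}f_m$ for $m=1,\dots,4$. Then
\begin{equation}\label{A1}
|Q(f_1,f_2,f_3,f_4)|\lesssim j\prod_{m=1}^4\|f_m\|.
\end{equation}
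Suppose in addition that one of the functions satisfies $f_m=P_{\le j-w}f_m$ with $w\ge w_j$,
and that two others satisfy $f_m=\wP_jf_m$. Then
\begin{equation}\label{A2}
|Q(f_1,f_2,f_3,f_4)|\lesssim \frac jw\prod_{m=1}^4\|f_m\|.
\end{equation}}
\end{prop}

\begin{rmk}
Take $\psi\equiv1$ and the quadruple $(f,g,g,f)$. If $f$ has frequencies $|k|\le M$ and $g$
has frequencies $|k|\sim N$, with $M\le N^{1-\alpha}$ and $\alpha>0$, we get the lossless
bilinear estimate
$\|e^{is\Delta}f\,e^{is\Delta}g\|_{L^2(\T^3)}\lesssim_\alpha\|f\|\,\|g\|$. The $L^4$ bound of
\cite{HK1} gives this only with a factor $(\log M)^{1/2}$.
\end{rmk}

Proposition \ref{propA} is proved in Section \ref{S3}. Its first consequence gives a meaning
to the nonlinearity on $L^2$.

\begin{prop}\label{propB}
{\sl For trigonometric polynomials $f_1,f_2,f_3,g$ one has
\begin{equation}\label{B}
|Q(f_1,f_2,f_3,g)|\lesssim\|f_1\|\,\|f_2\|\,\|f_3\|\,\|g\|_Y .
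\end{equation}
By \eqref{sym}, the norm of $Y$ may be placed on any of the four entries.}
\end{prop}

Whenever one entry lies in $Y$ and the others in $L^2$, we define $Q(f_1,\dots,f_4)$ as the
limit of $Q(P_{\le n}f_1,\dots,P_{\le n}f_4)$. Both \eqref{sym} and \eqref{B} remain valid.

We call \emph{weight} a nonnegative, nondecreasing sequence $W$ which is eventually equal to a
constant $W_\infty$. Its slope is measured by $\delta_1:=0$ and
\[
\delta_j:=\max_{j/2<i\le j}(W_i-W_{i-1}),\qquad j\ge2 .
\]
The flux of $f\in L^2$ through $W$ is
\[
\Phi_W(f):=2\im Q\bigl(f,f,f,(W-W_\infty)f\bigr).
\]
The last entry is a trigonometric polynomial, so this is well defined. If $f$ is itself a
trigonometric polynomial, then $\Phi_W(f)=2\im Q(f,f,f,Wf)$.

\begin{prop}[Flux estimate]\label{propC}
{\sl For every weight $W$ and every $f\in L^2(\T^2)$,
\begin{equation}\label{C}
|\Phi_W(f)|\lesssim\|f\|\sum_{j\ge1}\|\wP_jf\|^2
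\Bigl((W_j+j\delta_j)\|f\|+j\log(2j)\,\delta_j\,\|P_{\ge j/2}f\|\Bigr).
\end{equation}}
\end{prop}

Propositions \ref{propB} and \ref{propC} are proved in Section \ref{S4}. The point of
\eqref{C} is that $\sum1/(j\log 2j)$ diverges, so a weight can climb from $0$ to $1$ while
$j\log(2j)\delta_j$ stays arbitrarily small. For an integer $J\ge1$ and $0<\eta\le1$, define
\begin{equation}\label{W}
W_j^{J,\eta}:=\min\Bigl\{1,\ \eta\sum_{J<i\le j}\frac1{i\log(2i)}\Bigr\}.
\end{equation}
This weight vanishes for $j\le J$. Comparison with an integral shows that it equals $1$ for
$j\ge J'$, where
\[
J'=J'(J,\eta):=(2J+2)^{\exp(1/\eta)}.
\]
It satisfies $j\log(2j)\delta_j\lesssim\eta$ and $W_{j+2}\le W_j+2\eta$. Hence \eqref{C} gives
\begin{equation}\label{tame}
|\Phi_W(f)|\le C\|f\|^2\bigl(\langle Wf,f\rangle+\eta\|f\|^2\bigr)
\qquad\text{for }W=W^{J,\eta}.
\end{equation}

This estimate will control the high frequencies. The low ones are handled by the next lemma.

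\begin{lem}\label{lemcomp}
{\sl Let $u_0\in L^2$, and let $u^n\in C(\R;L^2)$ be bounded in $L^\infty(\R;L^2)$. Assume
that for every $T>0$:
\begin{itemize}
\item[(a)] $\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{|t|\le T}\|P_{>K}u^n(t)\|=0$;
\item[(b)] for each $k$, $u^n$ satisfies \eqref{weak} up to an error which tends to zero
uniformly on $[-T,T]$.
\end{itemize}
Then a subsequence converges in $C([-T,T];L^2)$, for every $T$, to a weak solution with datum
$u_0$.}
\end{lem}

\begin{proof}
By \eqref{B}, the right-hand side of \eqref{weak} evaluated at $u^n$ is Lipschitz in $t$, with
a constant independent of $n$. By (b), the Arzel\`a--Ascoli theorem and a diagonal extraction,
every $\widehat{u^n}(\cdot,k)$ converges locally uniformly along one subsequence. By (a), this
subsequence is Cauchy in $C([-T,T];L^2)$. Since $Q(\cdot,\cdot,\cdot,e_k)$ is continuous on
$(L^2)^3$, the limit satisfies \eqref{weak}.
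\end{proof}

Taking the three propositions for granted, we now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{thm1}]
A weak solution $u$ is locally bounded in $L^2$, so its Fourier coefficients are locally
Lipschitz. For any weight $W$, the multiplier $W-W_\infty$ involves finitely many modes, and
\eqref{weak} gives
\begin{equation}\label{balance}
\frac d{dt}\langle(W-W_\infty)u,u\rangle=\Phi_W(u)\qquad\text{for a.e. }t.
\end{equation}

\noindent$\bullet$ Conservation of mass.\smallskip

Take $W=W^{J,\eta}$ with $\eta=1/J$, and integrate \eqref{balance} from $0$ to $t$. By
\eqref{tame},
\[
\bigl|\langle(1-W)u(t),u(t)\rangle-\langle(1-W)u_0,u_0\rangle\bigr|
\le C\Bigl|\int_0^t\|u\|^2\bigl(\|P_{>J}u\|^2+J^{-1}\|u\|^2\bigr)dt'\Bigr|.
\]
As $J\to\infty$, the right-hand side tends to zero by dominated convergence. Thus
$\|u(t)\|^2=\|u_0\|^2=:m$. A weakly continuous map with constant norm is strongly continuous,
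and (2) follows.\smallskip

\noindent$\bullet$ Control of the high frequencies.\smallskip

Since the mass is constant, \eqref{balance} becomes
\begin{equation}\label{balance2}
\frac d{dt}\langle Wu,u\rangle=\Phi_W(u).
\end{equation}
Take $W=W^{J,\eta}$ with arbitrary $J$ and $\eta$. Then \eqref{tame} and Gronwall's inequality
yield
\begin{equation}\label{tail}
\|P_{\ge J'}u(t)\|^2\le\langle Wu(t),u(t)\rangle\le e^{Cm|t|}\bigl(\|P_{>J}u_0\|^2+\eta m\bigr).
\end{equation}

\noindent$\bullet$ Compactness and existence.\smallskip

Let $u^n$ be as in (3). Then $\|P_{>J}u_0^n\|\to\|P_{>J}u_0\|$, and $J'$ depends only on $J$
and $\eta$. Taking $J$ large and $\eta$ small in \eqref{tail}, we obtain condition (a) of
Lemma \ref{lemcomp}. Condition (b) is clear, and (3) follows.

For (1), let $u^n=P_{\le n}u^n$ solve the ordinary differential equation
\[
i\partial_tu^n+d\Delta u^n=P_{\le n}\cN(u^n),\qquad u^n(0)=P_{\le n}u_0 .
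\]
Its mass is constant because $Q(u^n,u^n,u^n,u^n)$ is real, so it is global. It satisfies
\eqref{balance2} because $P_{\le n}Wu^n=Wu^n$. Hence it satisfies \eqref{tail}, and Lemma
\ref{lemcomp} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first propagate the norm of $Y$, then prove uniqueness in $Y$, and finally treat generic
data.\smallskip

\noindent$\bullet$ Propagation of the norm of $Y$.\smallskip

Let $v$ be a weak solution with datum $v_0\in Y$ and mass $m>0$. Take $W_j=\min(j,n)^4$ and
$E(t)=\langle Wv(t),v(t)\rangle$, so that $E\geq m$. We have $W_{j+2}\lesssim W_j$ and
$j\delta_j\lesssim W_j$, and $\delta_j=0$ for $j\ge2n$. For $j<2n$,
\[
\log(2j)\|P_{\ge j/2}v\|\le\log(2j)\min\bigl\{m^{1/2},\,4j^{-2}E^{1/2}\bigr\}
\lesssim m^{1/2}\log(2E/m),
\]
as one sees by distinguishing $j\le E/m$ from $j>E/m$. Thus \eqref{balance2} and \eqref{C}
give $|E'|\le CmE\log(2E/m)$. Integrating and letting $n\to\infty$, we find
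\[
\log\bigl(2\|v(t)\|_Y^2/m\bigr)\le e^{Cm|t|}\log\bigl(2\|v_0\|_Y^2/m\bigr).
\]
So $v$ is locally bounded in $Y$. This is trivially true also when $m=0$.\smallskip

\noindent$\bullet$ Uniqueness for data in $Y$.\smallskip

Let $u$ be any weak solution, and put $z=u-v$. From \eqref{weak},
\[
\frac d{dt}\re\langle u,P_{\le n}v\rangle=\im Q(u,u,u,P_{\le n}v)+\im Q(v,v,v,P_{\le n}u).
\]
By \eqref{B} and the previous step, we may let $n\to\infty$ in the integrated identity. Both
masses are constant, and therefore
\[
\frac d{dt}\|z\|^2=-2\im\bigl(Q(u,u,u,v)+Q(v,v,v,u)\bigr).
\]
Expand $u=v+z$. The terms without $z$ are real. By \eqref{sym}, the terms containing $z$
exactly once add up to $4\re Q(z,v,v,v)$, which is real too. Each remaining term contains $v$
at least once and $z$ at least twice. By \eqref{B},
\[
\Bigl|\frac d{dt}\|z\|^2\Bigr|\lesssim\|v\|_Y\bigl(\|u_0\|+\|v_0\|\bigr)\|z\|^2 .
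\]
If $u_0=v_0$, then $z=0$. Hence $Y\subset\cG$, and $\cG$ is dense.\smallskip

\noindent$\bullet$ Generic data.\smallskip

For $p\ge1$, let $U_p$ be the set of data whose global weak solutions form a set of diameter
less than $1/p$ in $C([-p,p];L^2)$. Then $\cG=\bigcap_pU_p$. Suppose that $u_0^n\notin U_p$
and $u_0^n\to u_0$. Choose two solutions with datum $u_0^n$ at distance at least $1/p-1/n$,
and apply Theorem \ref{thm1}\,(3) to both sequences. This produces two solutions with datum
$u_0$ at distance at least $1/p$, so $u_0\notin U_p$. Thus $U_p$ is open and $\cG$ is a
$G_\delta$.

If $u_0\in\cG$, every subsequence of $(u^n)$ has a further subsequence which converges to the
unique solution. So the whole sequence converges.
\end{proof}

\section{The improved estimate for separated frequencies}\label{S3}

The goal of this section is Proposition \ref{propA}. We begin with the count of rectangles.
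Fix $0<\rho\le1/4$. For a unit vector $e\in\R^2$, consider the symmetric cone
\[
\Gamma_e:=\{b\in\Z^2\setminus\{0\}:\ |b\cdot e^\perp|\le\rho\,|b\cdot e|\}.
\]
For a finitely supported $h:\Z^2\to[0,\infty)$, put
\begin{equation}\label{defD}
D_e(h):=\Bigl(\sum_{b\in\Gamma_e}\ \sum_{\ell\perp b}
\Bigl(\sum_{k\in\ell\cap\Z^2}h(k)h(k+b)\Bigr)^2\Bigr)^{1/2},
\end{equation}
where $\ell$ runs over the affine lines orthogonal to $b$.

\begin{lem}\label{lemcone}
{\sl Let $h$ be supported in $\{|k|\le N\}$, and let $r\ge1$ be an integer with
$4N\rho^{r/2}\le1$. Then
\[
D_e(h)^2\le r\exp(4r\sqrt\rho)\,\|h\|_{\ell^2}^4 .
\]}
\end{lem}

\begin{proof}
Expanding the square in \eqref{defD}, we get
\[
D_e(h)^2=\sum_{b\in\Gamma_e}\ \sum_{\substack{a\in\Z^2\\ a\cdot b=0}}\ \sum_{k\in\Z^2}
h(k)h(k+a)h(k+b)h(k+a+b).
\]
The terms with $a=0$ contribute at most $\|h\|_{\ell^2}^4$. If $a\ne0$, then
$a\in\Gamma_{e^\perp}$, and the same term occurs in $D_{e^\perp}(h)^2$ with $a$ and $b$
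exchanged. Therefore
\begin{equation}\label{turn}
D_e(h)^2\le\|h\|_{\ell^2}^4+D_{e^\perp}(h)^2 .
\end{equation}

Say that $h$ has width at most $L$ in the direction $e$ if $|(k-k')\cdot e|\le L$ for all
$k,k'$ in its support. Let $\beta(L)\in[0,\infty]$ be the least constant such that
$D_e(h)^2\le\beta(L)\|h\|_{\ell^2}^4$ for all unit vectors $e$ and all such $h$. Every
$b\in\Gamma_e$ satisfies $|b\cdot e|\ge(1+\rho^2)^{-1/2}>1/2$. Hence $\beta(L)=0$ for
$L\le1/2$. We claim that
\begin{equation}\label{rec}
\beta(L)\le(1-\sqrt\rho)^{-2}\bigl(1+\beta(\sqrt\rho\,L)\bigr).
\end{equation}

Let $h$ have width at most $L$ in the direction $e$, and put $L'=\sqrt\rho\,L$. Choose $y$
uniformly at random in $[0,L')$. For $n\in\Z$, let $h_{n,y}$ be the restriction of $h$ to the
strip
\[
y+nL'\le k\cdot e^\perp<y+(n+1)L'.
\]
If $b\in\Gamma_e$ and $h(k)h(k+b)\ne0$, then $|b\cdot e^\perp|\le\rho L=\sqrt\rho\,L'$. So $k$
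and $k+b$ lie in the same strip with probability at least $1-\sqrt\rho$, that is,
\[
(1-\sqrt\rho)\,h(k)h(k+b)\le\mathbb E_y\sum_nh_{n,y}(k)h_{n,y}(k+b).
\]
Sum this over $k\in\ell$, and apply Minkowski's inequality in the variables $(b,\ell)$. We
obtain
\[
(1-\sqrt\rho)\,D_e(h)\le\mathbb E_y\sum_nD_e(h_{n,y}).
\]
Each $h_{n,y}$ has width at most $L'$ in the direction $e^\perp$. By \eqref{turn},
\[
D_e(h_{n,y})\le\bigl(1+\beta(L')\bigr)^{1/2}\|h_{n,y}\|_{\ell^2}^2 .
\]
Since $\sum_n\|h_{n,y}\|_{\ell^2}^2=\|h\|_{\ell^2}^2$, this proves \eqref{rec}.

Now iterate \eqref{rec} $r$ times, starting from $L=2N$. As $2N\rho^{r/2}\le1/2$, we arrive at
\[
\beta(2N)\le r(1-\sqrt\rho)^{-2r}\le r\exp(4r\sqrt\rho). \qedhere
\]
\end{proof}

Let $\Pi_e$ be the spatial Fourier projection onto $\Gamma_e$.

\begin{lem}\label{lembil}
{\sl Let $N$ and $r$ be as in Lemma \ref{lemcone}, and let $f,g$ have frequencies in
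$\{|k|\le N\}$. Then
\[
\bigl\|\Pi_e\bigl(e^{is\Delta}f\ \overline{e^{is\Delta}g}\bigr)\bigr\|_{L^2(\T^3)}
\le4\,r^{1/2}\exp(2r\sqrt\rho)\,\|f\|\,\|g\|.
\]}
\end{lem}

\begin{proof}
We may assume that $\|f\|=\|g\|=1$. Put $h=|\widehat f|+|\widehat g|$, so that
$\|h\|_{\ell^2}\le2$. The Fourier coefficient of the product at the spatial frequency $b\neq0$
and the time frequency $-\tau$ is $\sum_k\widehat f(k+b)\overline{\widehat g(k)}$, summed over
the $k$ with $|k+b|^2-|k|^2=\tau$. These $k$ lie on one line orthogonal to $b$, and different
$\tau$ give different lines. By Parseval's identity the norm is at most $D_e(h)$, and Lemma
\ref{lemcone} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
The bound \eqref{A1} follows from H\"older's inequality and \eqref{str}.

For \eqref{A2} we may assume that $w$ is an integer and that $w\le j-1$, since otherwise the
low-frequency function vanishes. By \eqref{A1} we may also assume that $j$ exceeds a large
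absolute constant. By \eqref{sym} we may take $f_1$ to be the low-frequency function. One of
$f_2,f_4$ is then a high-frequency function, and we take it to be $f_2$. Put
\[
N=2^j,\qquad M=2^{j-w},\qquad\theta=(M/N)^{1/2}=2^{-w/2}.
\]
The frequencies $k_m$ of $f_m$ satisfy $|k_1|\le M$, $|k_2|>N/8$ and $|k_m|\le N$. The
hypothesis $w\ge w_j$ means that $2^{-w/4}\le1/(2j)$.

Write $\psi=\psi_0+\psi_1$ as in Lemma \ref{lemfejer}, with $L=MN$. Let $Q^0$ and $Q^1$ be the
forms \eqref{defQ} associated with $\psi_0$ and $\psi_1$.\smallskip

\noindent$\bullet$ Estimate of $Q^1$.\smallskip

Bernstein's inequality gives $\|F_1(s)\|_{L^4(\T^2)}\lesssim M^{1/2}\|f_1\|$ for every $s$.
Using \eqref{str} for the other three factors, we get
\[
|Q^1|\le\|\psi_1F_1\|_{L^4(\T^3)}\prod_{m=2}^4\|F_m\|_{L^4(\T^3)}
\lesssim(MN)^{-1/4}M^{1/2}j^{3/4}\prod_{m=1}^4\|f_m\|.
\]
The coefficient equals $2^{-w/4}j^{3/4}\le1$, which is acceptable.\smallskip

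\noindent$\bullet$ Angular localization in $Q^0$.\smallskip

A quadruple of frequencies contributes to $Q^0$ only if $k_1-k_2+k_3-k_4=0$ and
\[
\bigl||k_1|^2-|k_2|^2+|k_3|^2-|k_4|^2\bigr|=2\,|(k_2-k_1)\cdot(k_4-k_1)|\le MN .
\]
In that case
\begin{equation}\label{orth}
|k_2\cdot k_4|\le\tfrac12MN+2MN+M^2\le4\theta^2N^2 .
\end{equation}

Partition the unit circle into arcs $\sigma$ of length between $\theta/2$ and $\theta$, with
midpoints $e_\sigma$. Let $f_2^\sigma$ be the part of $f_2$ with $k_2/|k_2|\in\sigma$. Take
$\rho=C_1\theta$, where $C_1$ is a large absolute constant. For a contributing quadruple with
$k_2/|k_2|\in\sigma$, we have the following.
\begin{itemize}
\item[(i)] $k_2-k_1\in\Gamma_{e_\sigma}$, because $|k_1|\le\theta^2N$ and $|k_2|>N/8$.
\item[(ii)] If $|k_4|\le\theta N$, then $k_3\in\Gamma_{e_\sigma}$, because
$|k_3-k_2|=|k_4-k_1|\le2\theta N$.
\item[(iii)] If $|k_4|>\theta N$, then $k_4\in\Gamma_{e_\sigma^\perp}$, because \eqref{orth}
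gives $|k_2\cdot k_4|\le32\theta|k_2||k_4|$.
\end{itemize}
Split $f_4=f_4'+f_4''$ according to whether $|k_4|\le\theta N$ or not. By (ii) and (iii),
\begin{equation}\label{sectors}
Q^0(f_1,f_2,f_3,f_4)=\sum_\sigma Q^0(f_1,f_2^\sigma,\Pi_{e_\sigma}f_3,f_4')
+\sum_\sigma Q^0(f_1,f_2^\sigma,f_3,\Pi_{e_\sigma^\perp}f_4'').
\end{equation}

\noindent$\bullet$ Summation over the sectors.\smallskip

Let $Q^0(g_1,g_2,g_3,g_4)$ be one of the terms in \eqref{sectors}, and put
$G_m=e^{is\Delta}g_m$. By (i), the spatial frequencies of $G_1\overline{G_2}$ lie in
$\Gamma_{e_\sigma}=-\Gamma_{e_\sigma}$. Hence
\[
Q^0(g_1,g_2,g_3,g_4)=\int_{\T^3}\psi_0(s)\,\Pi_{e_\sigma}(G_1\overline{G_2})\,
\Pi_{e_\sigma}(G_3\overline{G_4})\,ds\,dx .
\]
Since $j$ is large, $\rho\le2^{-w/4}\le1/4$. Lemma \ref{lembil} therefore applies with
$r=\lceil8(j+2)/w\rceil\lesssim j/w$. Moreover $r\sqrt\rho\lesssim j\,2^{-w/4}\le1$. By the
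Cauchy--Schwarz inequality,
\[
|Q^0(g_1,g_2,g_3,g_4)|\lesssim\frac jw\prod_{m=1}^4\|g_m\|.
\]
Each lattice point lies in $O(1)$ of the cones $\Gamma_{e_\sigma}$ and in $O(1)$ of the cones
$\Gamma_{e_\sigma^\perp}$. Consequently
\[
\sum_\sigma\|f_2^\sigma\|\,\|\Pi_{e_\sigma}f_3\|\lesssim\|f_2\|\,\|f_3\|,\qquad
\sum_\sigma\|f_2^\sigma\|\,\|\Pi_{e_\sigma^\perp}f_4''\|\lesssim\|f_2\|\,\|f_4\|.
\]
Inserting these bounds into \eqref{sectors} gives \eqref{A2}.
\end{proof}

\section{The flux through a slowly varying weight}\label{S4}

Here we deduce Propositions \ref{propB} and \ref{propC}. Both proofs sort the interactions by
their highest dyadic block. For trigonometric polynomials, put
\[
Q_j(f_1,\dots,f_4):=Q(P_{\le j}f_1,\dots,P_{\le j}f_4)
-Q(P_{\le j-1}f_1,\dots,P_{\le j-1}f_4),
\]
so that $Q=\sum_{j\ge1}Q_j$. Fix an absolute constant $j_0$ such that $w_j\le j/2$ for
$j\ge j_0$. We write
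\[
S_j(f_1,f_2,f_3):=\sum_{\{p,q,m\}=\{1,2,3\}}\|\wP_jf_p\|\,\|\wP_jf_q\|\,\|f_m\|.
\]

\begin{lem}\label{lemQj}
{\sl \begin{itemize}
\item[(1)] If $g=(P_{\le j-1}-P_{\le j-3})g$, then
$|Q_j(f,f,f,g)|\lesssim j\,\|P_jf\|\,\|f\|^2\|g\|$.
\item[(2)] If $g=P_{\le j-3}g$, then $|Q_j(f_1,f_2,f_3,g)|\lesssim j\,S_j(f_1,f_2,f_3)\|g\|$.
\item[(3)] If $g=P_{\le j-w}g$ with $w\ge w_j$, then
$|Q_j(f_1,f_2,f_3,g)|\lesssim(j/w)\,S_j(f_1,f_2,f_3)\|g\|$.
\end{itemize}}
\end{lem}

\begin{proof}
In each of the first three entries, write
\[
P_{\le j}=P_j+(P_{\le j-1}-P_{\le j-3})+P_{\le j-3}.
\]
In all three cases $g=P_{\le j-1}g$. So $Q_j$ is the sum of those terms in which at least one
entry carries $P_j$, and (1) follows from \eqref{A1}.

A term vanishes if its three other entries are all in the range of $P_{\le j-3}$, because the
four frequencies satisfy $k_1-k_2+k_3-k_4=0$ and $2^{j-1}>3\cdot2^{j-3}$. In cases (2) and (3)
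we have $g=P_{\le j-3}g$, since $w_j\ge4$. Every nonzero term then has two of its first three
entries in the range of $\wP_j$. Now (2) follows from \eqref{A1}, and (3) from \eqref{A2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
Suppose first that $g=P_ig$, and put $K=\max(2i,j_0)$. Then
\[
Q(f_1,f_2,f_3,g)=Q(P_{\le K}f_1,P_{\le K}f_2,P_{\le K}f_3,g)+\sum_{j>K}Q_j(f_1,f_2,f_3,g).
\]
We estimate the first term by \eqref{A1}, and the others by Lemma \ref{lemQj}\,(3) with
$w=j/2$. The Cauchy--Schwarz inequality gives
$\sum_jS_j(f_1,f_2,f_3)\lesssim\|f_1\|\|f_2\|\|f_3\|$. Hence
\[
|Q(f_1,f_2,f_3,g)|\lesssim i\,\|f_1\|\,\|f_2\|\,\|f_3\|\,\|g\|.
\]
For general $g$ we sum over $i$, and use $\sum_ii\|P_ig\|\lesssim\|g\|_Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propC}]
By \eqref{B}, $\Phi_W$ is continuous on $L^2$. The right-hand side of \eqref{C} does not
increase when $f$ is replaced by $P_{\le n}f$. So we may assume that $f$ is a trigonometric
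polynomial.

Each $Q_j(f,f,f,f)$ is real. We may therefore subtract the constant $W_j$ from the weight in
the $j$-th term:
\begin{equation}\label{comm}
\Phi_W(f)=2\sum_{j\ge1}\im Q_j(f,f,f,g_j),\qquad g_j:=\sum_{1\le i<j}(W_i-W_j)P_if .
\end{equation}
We shall use the bounds
\begin{equation}\label{slope}
0\le W_j-W_i\le W_j\quad\text{for }i<j,\qquad
W_j-W_i\le(j-i)\delta_j\quad\text{for }j/2\le i<j,
\end{equation}
together with $S_j(f,f,f)\lesssim\|\wP_jf\|^2\|f\|$.

For $j<j_0$, parts (1) and (2) of Lemma \ref{lemQj} give
$|Q_j(f,f,f,g_j)|\lesssim W_j\|\wP_jf\|^2\|f\|^2$. For $j\ge j_0$ we have $4\le w_j\le j/2$,
and we divide the sum defining $g_j$ into four parts according to the distance $j-i$.\smallskip

\noindent$\bullet$ Adjacent blocks: $j-i\le2$.\smallskip

This part of $g_j$ has norm at most $2\delta_j\|\wP_jf\|$. By Lemma \ref{lemQj}\,(1), it
contributes at most $Cj\delta_j\|\wP_jf\|^2\|f\|^2$.\smallskip

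\noindent$\bullet$ Short distances: $3\le j-i<w_j$.\smallskip

This part has norm at most $w_j\delta_j\|P_{\ge j/2}f\|$. By Lemma \ref{lemQj}\,(2), it
contributes at most
\begin{equation}\label{mid}
Cj\log(2j)\,\delta_j\,\|\wP_jf\|^2\|f\|\,\|P_{\ge j/2}f\|.
\end{equation}

\noindent$\bullet$ Intermediate distances: $w_j\le j-i\le j/2$.\smallskip

We subdivide this range into at most $C\log(2j)$ windows $w\le j-i<2w$, with $w=2^nw_j$ and
$n\geq0$. The part of $g_j$ in one window has norm at most $2w\delta_j\|P_{\ge j/2}f\|$. Lemma
\ref{lemQj}\,(3) supplies the factor $j/w$, so the window contributes at most
\[
Cj\delta_j\|\wP_jf\|^2\|f\|\,\|P_{\ge j/2}f\|,
\]
independently of $w$. The sum over the windows is again bounded by \eqref{mid}.\smallskip

\noindent$\bullet$ Long distances: $j-i>j/2$.\smallskip

This part has norm at most $W_j\|f\|$. By Lemma \ref{lemQj}\,(3) with $w=j/2$, it contributes
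at most $CW_j\|\wP_jf\|^2\|f\|^2$.\smallskip

Inserting the four bounds into \eqref{comm}, we obtain \eqref{C}.
\end{proof}

\section{The weak coupling limit}\label{S5}

In this section $d=0$ and $\psi\equiv\pm1$. Constants may depend on a bound for
$\|\phi_\ve\|$, and $\ve$ is small. We show that the solution of $(NLS_\ve)$, sampled once per
period of the linear flow, follows an Euler scheme for $(RS)$.

\begin{proof}[Proof of Theorem \ref{thm3}]
We write $u=u_\ve$ and $A=2+\|\phi_\ve\|_{H^1}$. The local theory in $H^1$ \cite{Bo}, the
conservation of mass and energy, and the inequality
$\|f\|_{L^4}^4\lesssim\|f\|^2\|f\|_{H^1}^2$ show that $u$ is global and that
$\|u(t)\|_{H^1}\lesssim A$.\smallskip

\noindent$\bullet$ Truncation in frequency.\smallskip

Let $j$ be the least integer with $2^j\ge(A^3/\ve)^3$. By \eqref{hyp3},
\begin{equation}\label{small}
j\to\infty\quad\text{and}\quad\ve j^2\to0\qquad\text{as }\ve\to0^+.
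\end{equation}
Put $v=P_{\le j}u$. The embedding $H^{2/3}\subset L^6$ gives
$\|u-v\|_{L^6}\lesssim2^{-j/3}A\le\ve A^{-2}$ and $\|u\|_{L^6}+\|v\|_{L^6}\lesssim A$. Hence
$\|u(t)-v(t)\|\lesssim\ve$, and
\[
i\partial_tv+\Delta v=\pm\ve P_{\le j}(|v|^2v)+R,\qquad R=P_{\le j}R,\quad
\|R(t)\|\lesssim\ve^2 .
\]

\noindent$\bullet$ Evolution over one period.\smallskip

Let $f_n=v(2\pi n)$ and $I_n=[2\pi n,2\pi(n+1)]$, and recall that $e^{2\pi i\Delta}$ is the
identity. By Duhamel's formula and Lemma \ref{lemduh}, on every initial subinterval $I$ of
$I_n$,
\[
\|v-e^{it\Delta}f_n\|_{L^4(I\times\T^2)}
\lesssim\ve j^{1/2}\|v\|_{L^4(I\times\T^2)}^3+\ve^2j^{1/4}.
\]
Since $\ve j\to0$, \eqref{str} and a continuity argument give
\[
\|v\|_{L^4(I_n\times\T^2)}\lesssim j^{1/4},\qquad
\|v-e^{it\Delta}f_n\|_{L^4(I_n\times\T^2)}\lesssim\ve j^{5/4}.
\]
Thus $|v|^2v$ has norm $O(j^{3/4})$ in $L^{4/3}(I_n\times\T^2)$, and it differs there from
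$|e^{it\Delta}f_n|^2e^{it\Delta}f_n$ by $O(\ve j^{7/4})$. The $L^2$ bound in Lemma
\ref{lemduh} now yields
\begin{gather}
\sup_{t\in I_n}\|e^{-it\Delta}v(t)-f_n\|\lesssim\ve j,\label{step1}\\
\bigl\|f_{n+1}-f_n+2\pi i\ve P_{\le j}\cN(f_n)\bigr\|\lesssim\ve^2j^2.\label{step2}
\end{gather}

\noindent$\bullet$ Passage to the limit.\smallskip

Let $W=W^{J,\eta}$ as in \eqref{W}, so that $0\le W\le1$. By \eqref{step1} and \eqref{step2},
\[
\langle Wf_{n+1},f_{n+1}\rangle-\langle Wf_n,f_n\rangle=2\pi\ve\,\Phi_W(f_n)+O(\ve^2j^2).
\]
We apply \eqref{tame} and the discrete Gronwall inequality, forward and backward in $n$. For
$|n|\le T/\ve+1$ this gives
\[
\|P_{\ge J'}f_n\|^2\le\langle Wf_n,f_n\rangle
\le C_T\bigl(\|P_{>J}\phi_\ve\|^2+\eta+\ve j^2\bigr).
\]
By \eqref{step1}, $\|a_\ve(t)-f_n\|\lesssim\ve j$ whenever $t/\ve\in I_n$. In view of
\eqref{small} and $\phi_\ve\to\phi$, condition (a) of Lemma \ref{lemcomp} holds along every
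sequence $\ve\to0^+$.

Next fix $k$, and take $\ve$ so small that $|k|\le2^j$. Sum the $k$-th coefficients in
\eqref{step2} over $n$. By \eqref{B}, the map $f\mapsto Q(f,f,f,e_k)$ is Lipschitz on bounded
subsets of $L^2$. Hence, for $|t|\le T$,
\[
\widehat{a_\ve}(t,k)=\widehat{\phi_\ve}(k)-i\int_0^tQ(a_\ve,a_\ve,a_\ve,e_k)\,dt'
+O_{k,T}(\ve j^2).
\]
This is condition (b), and Lemma \ref{lemcomp} gives the convergent subsequence. If
$\phi\in\cG$, the limit does not depend on the subsequence, so the whole family converges.
\end{proof}

\appendix

\section{Tool box on periodic Strichartz estimates}

The one deep result that we quote is the following theorem of Herr and Kwak
\cite[Theorem 1.1]{HK1}.

\begin{thm}
{\sl There is an absolute constant $C$ such that, for every finite set $S\subset\Z^2$ and every
$f$ with $\operatorname{supp}\widehat f\subset S$,
\[
\|e^{is\Delta}f\|_{L^4(\T^3)}\le C\bigl(\log(2+\#S)\bigr)^{1/4}\|f\|.
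\]}
\end{thm}

In particular,
\begin{equation}\label{str}
\|e^{is\Delta}P_{\le j}f\|_{L^4(\T^3)}\lesssim j^{1/4}\|f\|,\qquad j\ge1 .
\end{equation}

\begin{lem}\label{lemduh}
{\sl Let $I=[t_0,t_1]$ have length at most $2\pi$, and let
$z(t)=\int_{t_0}^te^{i(t-t')\Delta}P_{\le j}G(t')\,dt'$. Then, with norms taken over
$I\times\T^2$,
\[
\|z\|_{L^\infty_tL^2_x}\lesssim j^{1/4}\|G\|_{L^{4/3}},\qquad
\|z\|_{L^4}\lesssim j^{1/2}\|G\|_{L^{4/3}},\qquad
\|z\|_{L^4}\lesssim j^{1/4}\|G\|_{L^1_tL^2_x}.
\]}
\end{lem}

\begin{proof}
The first bound is dual to \eqref{str}. The second follows by composing \eqref{str} with its
dual and applying the Christ--Kiselev lemma \cite{CK}, as $4/3<4$. The third follows from
\eqref{str} and Minkowski's inequality.
\end{proof}

\begin{lem}\label{lemfejer}
{\sl For every integer $L\ge1$ one can write $\psi=\psi_0+\psi_1$, where $\widehat{\psi_0}$ is
supported in $[-L,L]$, $\|\psi_0\|_{L^\infty}\le\|\psi\|_{L^\infty}$ and
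$\|\psi_1\|_{L^4(\T)}\lesssim L^{-1/4}$.}
\end{lem}

\begin{proof}
Let $\psi_0$ be the Fej\'er mean, defined by
$\widehat{\psi_0}(\tau)=(1-|\tau|/L)_+\widehat\psi(\tau)$. Since $\psi$ has bounded variation,
$|\widehat\psi(\tau)|\lesssim1/|\tau|$. Hence
$|\widehat{\psi_1}(\tau)|\lesssim\min(1/L,1/|\tau|)$ and $\|\psi_1\|_{L^2}^2\lesssim1/L$. We
conclude using $\|\psi_1\|_{L^\infty}\le2\|\psi\|_{L^\infty}$.
\end{proof}

\end{document}
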